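\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbf P}}
\def\J{{\mathbf J}}
\def\f{{\mathbf f}}
\def\h{{\mathbf h}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\Sp{{\mathcal S}}
\def\<{\langle}
\def\>{\rangle}
\def\tc{\widetilde\chi}
\def\dist{\operatorname{dist}}
\def\size{\operatorname{size}}
\def\density{\operatorname{density}}

\title{The weights for variational Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1<p<\infty$, $2<r<\infty$ and an arbitrary weight $w$, we show that the $r$-variation of the Fourier sums is bounded on $L^p(w)$ if and only if a maximal function of local Fourier coefficients is. If $r\ge p$ or $r$ is an even integer, this strong type inequality improves itself in both exponents and is equivalent to a condition on single intervals. For even $r$ the condition compares the additive energy of a set with its $w$-measure. The same single interval condition characterizes the $\ell^r$-valued inequality for all $p$ and $r$. These results go beyond the sufficient conditions of Do--Lacey and Di Plinio--Do--Uraltsev, which we show are not necessary. The proof uses phase plane analysis and a sublogarithmic commutator estimate for Fourier projections on arbitrary intervals.
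\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $f$ be an integrable function on $[0,1]$, extended with period $1$, and write $e(x)=e^{2\pi ix}$. The Fourier sums of $f$ and their $r$-variation are
$$S_nf(x):=\sum_{|k|<n}\widehat f(k)e(kx),\qquad
S_{[r]}f:=\sup_{K,\,N_0<\dots<N_K}\Big(\sum_{j=1}^K|S_{N_j}f-S_{N_{j-1}}f|^r\Big)^{1/r}.$$
For $r=\infty$ this is essentially the maximal operator of Carleson and Hunt \cite{Car,Hunt}, whose weighted theory is complete. It is bounded on $L^p(w)$, $1<p<\infty$, when $w\in A_p$ by Hunt--Young \cite{HY}, and only then by Hunt--Muckenhoupt--Wheeden \cite{HMW}.

For finite $r$, Oberlin--Seeger--Tao--Thiele--Wright \cite{OSTTW} proved that $S_{[r]}$ is bounded on $L^p$ exactly when $r>\max(2,p')$. Do and Lacey \cite{DL} showed that it is bounded on $L^p(w)$ if $w\in A_q$, $1\le q<p$, and $r>\max(2q,\frac{pq}{p-q})$. Di Plinio--Do--Uraltsev \cite{DDU} enlarged this range to $r>\max(2,\frac p{p-q})$ by sparse domination. In other words, $w\in A_{p/r'}$ suffices when $r>\max(2,p')$. See \cite{BM,DLV} for vector-valued extensions. No larger Muckenhoupt class can replace $A_{p/r'}$, but this does not tell us which exponents are admissible for a given weight.

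The purpose of this paper is to find necessary and sufficient conditions. For an interval $I$ and $2\le r\le\infty$, define a Fourier average and its maximal function by
$$[f]_{r,I}:=\Big\|\Big(\frac1{|I|}\int_If(x)e(-kx/|I|)\,dx\Big)_{k\in\Z}\Big\|_{\ell^r},\qquad
\F_rf(x):=\sup_{I\ni x}\,[f]_{r,I},$$
where the supremum is over bounded open intervals. For $2<r\le\infty$ we say that $w\in W_{p,r}$ if there are $C<\infty$ and $\epsilon>0$ such that
\begin{equation}\label{e.W}
[g]_{r,I}\le C\Big(\frac{w(E)}{w(I)}\Big)^{\frac1p+\epsilon}\qquad\text{whenever } |I|\le1,\ \ E\subset I,\ \ |g|\le1_E.
\end{equation}
These classes increase with $r$. For $r=\infty$ the largest value of the left side is $|E|/|I|$, so \eqref{e.W} is a classical description of $A_p$, and $W_{p,\infty}=A_p$.

\begin{theorem}\label{t.range}
Let $1<p<\infty$ and $w\in A_p$, and put
$$R=R(p,w):=\inf\{r>2:\ w\in W_{p,r}\}.$$
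Then $\max(2,p')\le R<\infty$, and $S_{[r]}$ is bounded on $L^p(w)$ for $r>R$ and unbounded for $r<R$. It is also unbounded for $r=R$ if $R\ge p$ or $R$ is an even integer. In particular, for $1<p\le2$ it is bounded if and only if $r>R$.
\end{theorem}

We will deduce this from the following characterization, in which nothing is assumed about the weight.

\begin{theorem}\label{t.main}
Let $1<p<\infty$ and $2<r<\infty$, and let $w$ be a weight. The following two statements are equivalent.
\begin{itemize}
\item[(a)] $S_{[r]}$ is bounded on $L^p(w)$.
\item[(b)] $\F_r$ is bounded on $L^p(w)$.
\end{itemize}
The next three statements are equivalent to each other and imply {\rm(a)}.
\begin{itemize}
\item[(c)] $w\in W_{p,r}$.
\item[(d)] $S_{[\tilde r]}$ is bounded on $L^{\tilde p}(w)$ for all $(\tilde p,\tilde r)$ in a neighborhood of $(p,r)$.
\item[(e)] There is a constant $C$ such that for all finite sequences $(f_n)$,
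$$\Big\|\Big(\sum_n(S_{[r]}f_n)^r\Big)^{1/r}\Big\|_{L^p(w)}\le C\Big\|\Big(\sum_n|f_n|^r\Big)^{1/r}\Big\|_{L^p(w)}.$$
\end{itemize}
If $r\ge p$, or if $r$ is an even integer, then all five statements are equivalent.
\end{theorem}

To obtain Theorem~\ref{t.range}, note that $[g]_{r,I}\le[g]_{s,I}^{s/r}[g]_{\infty,I}^{1-s/r}$ for $2<s<r$. Hence, for $w\in A_p$,
\begin{equation}\label{e.gain}
\text{\eqref{e.W} with exponent $s$ and $\epsilon=0$ implies $w\in W_{p,r}$ for all $r>s$.}
\end{equation}
Suppose that $S_{[s]}$ is bounded on $L^p(w)$, $s<\infty$. Averaging over the translates of $f$ shows that it is bounded on $L^p$, so $s>\max(2,p')$ by \cite[Section 2]{OSTTW}. Statement (b) gives \eqref{e.W} with exponent $s$ and $\epsilon=0$, so $s\ge R$. Boundedness for $r>R$ is the implication (c)$\Rightarrow$(a), and it follows that $R\ge\max(2,p')$. The failure at $r=R$ is clear if $R=2$, and otherwise follows from (a)$\Rightarrow$(d). Finally, $w\in A_q$ for some $q<p$, and the Hausdorff--Young inequality gives
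$$[g]_{r,I}\le(|E|/|I|)^{1/r'}\le C\big(w(E)/w(I)\big)^{1/(qr')}.$$
Thus $R\le\max(2,\frac p{p-q})$, which also recovers the ranges of \cite{DL} and \cite{DDU}.

In two cases the criterion takes a different form. The first involves only measures of sets. The second compares the pointwise variation with the variation in norm.

\begin{corollary}\label{c.main}
Let $1<p<\infty$ and let $w$ be a weight.

\noindent{\rm(i)} Let $m\ge2$ be an integer, and let $\mathcal E_m(E)=\|1_E*\dots*1_E\|_{L^2(\R)}^2$, with $m$ factors, be the additive energy of $E$. Then $S_{[2m]}$ is bounded on $L^p(w)$ if and only if, for some $C$ and $\epsilon>0$,
$$\frac{\mathcal E_m(E)}{|I|^{2m-1}}\le C\Big(\frac{w(E)}{w(I)}\Big)^{\frac{2m}p+\epsilon}\qquad\text{whenever } E\subset I,\ |I|\le1.$$

\noindent{\rm(ii)} Let $\max(2,p)<r<\infty$. Then $S_{[r]}$ is bounded on $L^p(w)$ if and only if, for some $C$ and $s<r$, and for all $f$ and all integers $N_0<\dots<N_K$,
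\begin{equation}\label{e.normvar}
\Big(\sum_j\|S_{N_j}f-S_{N_{j-1}}f\|_{L^p(w)}^s\Big)^{1/s}\le C\|f\|_{L^p(w)}.
\end{equation}
\end{corollary}

The next result shows that $A_{p/r'}$ is not necessary for any finite $r>\max(2,p')$.

\begin{proposition}\label{p.example}
For $1<q<p<\infty$ there is a weight $w\in A_p\setminus A_q$ with $R(p,w)=\max(2,p')$.
\end{proposition}

One borderline case is characterized by (b) alone. It is $r=R(p,w)$, when this number is less than $p$ and is not an even integer. There (e) fails, and we do not know whether (a) can hold.

The proof has two parts. The first compares $S_{[r]}$ with $\F_r$, with no loss in $r$. Local Fourier coefficients go back to Carleson \cite{Car}. We use the size, density and tree estimates of \cite{LT,OSTTW,DL}, a removal of tiles over a level set in the spirit of \cite{DO,DDU}, and a variant of Lerner's stopping time argument \cite{Ler}.

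The second part is the self-improvement (a)$\Rightarrow$(d), an analogue of the openness of $A_p$. We show that if (a) holds and $r\ge p$, then the commutator of the Fourier projections on $N$ disjoint intervals with a suitable BMO function has norm $O((\log N)^{1/r'})$. The conjugation method of Coifman--Rochberg--Weiss \cite{CRW} alone gives $O(\log N)$, and the improvement is what allows us to perturb the weight. The commutator estimate uses a Rademacher--Menshov decomposition (compare \cite{LL}), and it is amplified by an iteration like the one in the theorem of Gurarii--Gurarii and James on bases \cite{Jam}.

\subsection{Notational convention}\label{s.notation}

(i) A weight is a locally integrable, a.e.\ positive function of period $1$, and $L^p(w)=L^p([0,1],w)$. An operator is called bounded on $L^p(w)$ if the norm inequality holds for bounded periodic functions. All our inequalities force $w\in A_p$, and then they extend to $L^p(w)\subset L^1$ by Fatou's lemma.

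\noindent(ii) We write $\<f\>_I$ for the average over $I$ and $\M$ for the Hardy--Littlewood maximal operator. The center of $I$ is $c(I)$, its concentric dilate is $aI$, and $\tc_I(x)=(1+|x-c(I)|/|I|)^{-1}$. A collection of intervals is \emph{sparse} if there are disjoint sets $E_I\subset I$ with $|E_I|\ge|I|/2$.

\noindent(iii) We fix a Schwartz function $\psi\ge0$ such that $\psi\ge1$ on $[-1,1]$ and $\widehat\psi$ is supported in $(-\frac12,\frac12)$. We put $\psi_I(x)=\psi((x-c(I))/|I|)$ and $\Psi_I=\sum_{n\in\Z}\psi_I(\cdot+n)$. Thus $\Psi_I$ is a trigonometric polynomial with spectrum in $|\xi|<1/(2|I|)$.

\noindent(iv) From now on $2<r<\infty$ and $[f]_I=[f]_{r,I}$. For a finite sequence $\f=(f_n)$, the symbols $|\f|$, $[\f]_I$ and $T\f$, where $T$ is a variation operator, denote the $\ell^r$ norms in $n$ of the corresponding scalar quantities. We put $\F_r\f(x)=\sup_{I\ni x}[\f]_I$. A bound of one scalar quantity by a positive linear combination of others passes to sequences by Minkowski's inequality.

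\subsection{Transference to the real line}\label{s.transference}

For a bounded interval $\omega$ let $S_\omega f(x)=\sum_{k\in\omega}\widehat f(k)e(kx)$, and let
$$V_rf:=\sup_\Pi\Big(\sum_{\omega\in\Pi}|S_\omega f|^r\Big)^{1/r},$$
where $\Pi$ runs over finite families of disjoint intervals. Then $S_{[r]}f\le2V_rf$. For a trigonometric polynomial $f$ we have $V_rf=S_{[r]}(e(n\,\cdot)f)$ when $n$ is large. Using Fej\'er means and Fatou's lemma, we may therefore replace $S_{[r]}$ by $V_r$ throughout Theorem~\ref{t.main}. The first part of the proof is the following comparison.

\begin{theorem}\label{t.compare}
For bounded periodic $\f$ and periodic $g\ge0$,
\begin{equation}\label{e.compare}
\F_r\f\le C\,V_r\f\quad\text{pointwise},\qquad\int_0^1V_r\f\cdot g\le C\int_0^1\F_r\f\cdot\M g,
\end{equation}
where $C$ depends only on $r$. Consequently $\|V_r\f\|_{L^p(w)}\sim\|\F_r\f\|_{L^p(w)}$ for $1<p<\infty$ and $w\in A_p$.
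\end{theorem}

The last assertion follows by duality, since $\M$ is bounded on $L^{p'}(w^{1-p'})$. The upper bound in \eqref{e.compare} comes from an estimate for Fourier integrals. For $f\in L^1(\R)$ let
$$C_{[r]}f(x):=\sup_{K,\,N_0<\dots<N_K}\Big(\sum_{j=1}^K\Big|\int_{N_{j-1}}^{N_j}\widehat f(\xi)e(x\xi)\,d\xi\Big|^r\Big)^{1/r}.$$

\begin{theorem}\label{t.line}
Let $\f$ be bounded on $\R$, let $g\ge0$, and let $Q_0$ be an interval. Then, with $C$ depending only on $r$,
$$\int_{Q_0}C_{[r]}(\f1_{3Q_0})\,g\le C\int_{Q_0}\F_r\f\cdot\M g.$$
\end{theorem}

We pass from Theorem~\ref{t.line} to Theorem~\ref{t.compare} in Section~\ref{s.averages}, and prove Theorem~\ref{t.line} in Sections~\ref{s.discretization} and~\ref{s.level}.

\section{Fourier averages}\label{s.averages}

Let $f$ be bounded. Parseval's identity and the Plancherel--P\'olya sampling theorem \cite{PP} give, respectively,
\begin{equation}\label{e.PP}
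[f]_I\le\<|f|^2\>_I^{1/2}\le\<|f|^r\>_I^{1/r},\qquad[f]_I\sim|I|^{-1/r'}\|\widehat{f1_I}\|_{L^r(\R)}.
\end{equation}
Let $\|m\|_{BV}$ be the sum of the supremum norm and the total variation of $m$. By the theorem of M.~Riesz, functions of bounded variation are $L^r$ multipliers:
\begin{equation}\label{e.BV}
\|\widehat{mh}\|_r\lesssim\|m\|_{BV}\|\widehat h\|_r,\qquad h\in L^1\cap L^2.
\end{equation}
In particular,
\begin{equation}\label{e.restrict}
[mf]_J\lesssim(|I|/|J|)^{1/r'}\,\|m1_J\|_{BV}\,[f]_I\qquad\text{if }J\subset I.
\end{equation}

\begin{lemma}\label{l.tail}
Let $h\in L^1\cap L^\infty$ vanish on $3I$. Put $I_m=2^m\cdot3I$ and $h_m=h1_{I_m\setminus I_{m-1}}$. Then for $x,x'\in I$,
\begin{align}
C_{[r]}h(x)&\lesssim\sum_{m\ge1}[h_m]_{I_m},\label{e.tail1}\\
C_{[r]}h(x)&\lesssim C_{[r]}h(x')+\sum_{m\ge1}2^{-m/r}[h]_{I_m}.\label{e.tail2}
\end{align}
\end{lemma}

\begin{proof}
Write $\|H\|_{V^r}$ for the $r$-variation seminorm of $H\in C^1(\R)$. For $\ell>0$ and $|d|\le\ell$ we have
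\begin{align}
\|H\|_{V^r}&\lesssim\ell^{1/r}\|H\|_r+\ell^{-1/r'}\|H'\|_r,\label{e.var1}\\
\|e(d\,\cdot)H\|_{V^r}&\lesssim\|H\|_{V^r}+\ell^{1/r}\|H\|_r.\label{e.var2}
\end{align}
To see this, cut $\R$ into cells $\Delta$ of length $1/\ell$, and note that
$$\sup_\Delta|H|\le\operatorname{osc}_\Delta H+\<|H|^r\>_\Delta^{1/r}.$$
The increments inside one cell add up to at most $\int_\Delta|H'|\le\ell^{-1/r'}\|H'\|_{L^r(\Delta)}$. The other increments have at most two endpoints in each cell. This proves \eqref{e.var1}. The increment of $e(d\,\cdot)H$ over $[\alpha,\beta]$ is at most
$$|H(\beta)-H(\alpha)|+C\min(1,\ell(\beta-\alpha))|H(\alpha)|,$$
and the minima with $\alpha$ in a given cell add up to at most $2$. This proves \eqref{e.var2}.

Now $C_{[r]}h(x)=\|H_xh\|_{V^r}$, where
$$H_xh(\xi):=\int h(y)\frac{e(\xi(x-y))}{2\pi i(x-y)}\,dy,\qquad(H_xh)'(\xi)=e(x\xi)\widehat h(\xi).$$
By \eqref{e.PP} and \eqref{e.BV},
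\begin{equation}\label{e.Hm}
\|H_xh_m\|_r\lesssim|I_m|^{-1/r}[h_m]_{I_m},\qquad\|(H_xh_m)'\|_r\lesssim|I_m|^{1/r'}[h_m]_{I_m}.
\end{equation}
So \eqref{e.tail1} follows from \eqref{e.var1} with $\ell=|I_m|$. Next, let $d=x-x'$ and $\tilde h(y)=d\,h(y)/(x'-y)$. Then
$$H_xh=e(d\,\cdot)H_{x'}h-H_x\tilde h.$$
We estimate the first term by \eqref{e.var2} with $\ell=|I|$ and by \eqref{e.Hm}, using $[h_m]_{I_m}\lesssim[h]_{I_m}$. We estimate the second by \eqref{e.tail1}, using $[\tilde h_m]_{I_m}\lesssim2^{-m}[h]_{I_m}$. This gives \eqref{e.tail2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.compare} using Theorem~\ref{t.line}]
Let $x\in I$, $\ell=|I|$ and $\varphi(y)=\psi((x-y)/\ell)$. For periodic $f$,
$$\widehat{f\varphi}(\xi)=\ell\,e(-x\xi)\sum_k\widehat f(k)e(kx)\widehat\psi(\ell(k-\xi)).$$
By partial summation this is $O(\ell\sup_\omega|S_\omega f(x)|)$, the supremum being over subintervals of $(\xi-\frac1{2\ell},\xi+\frac1{2\ell})$. Sum the $r$th powers over $\xi\in\xi_0+\ell^{-1}\Z$ and integrate over $0\le\xi_0<1/\ell$. We get $\|\widehat{f\varphi}\|_r\lesssim\ell^{1/r'}V_rf(x)$. Since $\|1_I/\varphi\|_{BV}\lesssim1$, it follows that $[f]_I\lesssim V_rf(x)$. This is the pointwise bound.

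For the upper bound take $Q_0=[0,1]$. As $\widehat{\psi f}=\sum_k\widehat f(k)\widehat\psi(\cdot-k)$, we have $V_r\f\le C_{[r]}(\psi\f)$ on $Q_0$. Theorem~\ref{t.line} handles $\psi\f1_{3Q_0}$, because $\F_r(\psi\f)\lesssim\F_r\f$. For the rest, \eqref{e.tail1} and \eqref{e.restrict} give
$$C_{[r]}(\psi\f1_{\R\setminus3Q_0})\lesssim\sum_{m\ge1}2^{-m}[\f]_{2^m\cdot3Q_0}\lesssim\F_r\f\qquad\text{on }Q_0.$$
This completes the proof.
\end{proof}

\section{Discretization}\label{s.discretization}

We use the model operators of \cite[Section 3]{OSTTW}, in the form given in \cite[Sections 2--3]{DL}, with Lebesgue measure.

\subsection{The model operators}
A bitile $P$ has a dyadic spatial interval $I_P$ and frequency intervals $\omega_{P_1},\omega_{P_2}\subset\widetilde\omega_P\subset\omega_P$, all of length $\sim1/|I_P|$. Here $\widetilde\omega_P$ is the convex hull of the nonoverlapping dilates $C_2\omega_{P_1}$ and $C_2\omega_{P_2}$. The wave packet $\phi_P$ has Fourier support in $C_3\omega_{P_1}$, where $C_3<C_2$ are absolute constants. With $\xi_P=c(\omega_{P_1})$ it satisfies
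\begin{equation}\label{e.packet}
\Big|\frac{d^n}{dx^n}\big(e(-\xi_Px)\phi_P(x)\big)\Big|\le C_{n,N}|I_P|^{-\frac12-n}\tc_{I_P}(x)^N.
\end{equation}
All bitile collections $\P$ are finite and satisfy the separation conditions (S1)--(S3) of \cite{DL}. In particular, distinct bitiles with the same spatial interval have disjoint intervals $\omega_P$. For $2<s<\infty$ let
$$C_{s,\P}h:=\sup_{K,\,N_0<\dots<N_K}\Big(\sum_{j=1}^K\Big|\sum_{P\in\P}\<h,\phi_P\>\phi_P1_{\{N_{j-1}\notin\omega_P,\,N_j\in\omega_{P_2}\}}\Big|^s\Big)^{1/s}.$$
The cited discretization bounds $C_{[r]}h$ pointwise by a lower limit of sums of $O(1)$ operators $C_{r,\P}h$ and their mirror images, with collections independent of $h$. It applies to all $h\in L^1\cap L^2$. Indeed, the wave packets with a given frequency interval $\omega$ contribute $O(|\omega|\,\|h\|_1)$, so the expansion converges absolutely. Mirror images are treated in the same way and will not be mentioned again.

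\subsection{Size and density}
A collection $T$ is a \emph{tree} with top $(I_T,\xi_T)$, where $I_T$ is dyadic, if $I_P\subset I_T$ and $\omega_T\subset\widetilde\omega_P$ for all $P\in T$. Here $\omega_T$ has center $\xi_T$ and length $1/|I_T|$. The spatial intervals in a tree are distinct. The tree is \emph{$2$-overlapping} if $\xi_T\in C_2\omega_{P_2}$ for all $P\in T$.

Fix measurable functions $N_0<N_1<\cdots$ and $d_j$ with $\sum_j|d_j|^{s'}=1$, where finitely many $d_j$ are nonzero at each point. Fix also a large constant $D$, and set
\begin{align*}
\size_h(\P)&:=\sup_T\Big(\frac1{|I_T|}\sum_{P\in T}|\<h,\phi_P\>|^2\Big)^{1/2},\\
\density(\P)&:=\sup_T\Big(\frac1{|I_T|}\int\tc_{I_T}^D|g|^{s'}\sum_{j:\,N_j\in\omega_T}|d_j|^{s'}\Big)^{1/s'},\\
B_\P(h,g)&:=\sum_{P\in\P}\<h,\phi_P\>\int g\,\phi_P\sum_jd_j1_{\{N_{j-1}\notin\omega_P,\,N_j\in\omega_{P_2}\}}.
\end{align*}
The first supremum is over $2$-overlapping trees in $\P$, and the second is over nonempty trees in $\P$.

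\begin{proposition}[\cite{OSTTW,DL}]\label{p.known}
Let $2<s<\infty$ and $\alpha>0$, and let $h,g$ be bounded with compact support.
\begin{itemize}
\item[(i)] $\size_h(\P)\lesssim\|h\|_\infty$.
\item[(ii)] If $\size_h(\P)\le2\alpha$, one can remove trees with $\sum|I_T|\lesssim\alpha^{-2}\|h\|_2^2$ from $\P$ so that the rest has size at most $\alpha$.
\item[(iii)] One can remove trees with $\sum|I_T|\lesssim\alpha^{-s'}\|g\|_{s'}^{s'}$ from $\P$ so that the rest has density at most $\alpha$.
\item[(iv)] $|B_T(h,g)|\lesssim|I_T|\size_h(T)\density(T)$ for every tree $T$.
\end{itemize}
\end{proposition}

In \cite{DL}, with $w\equiv1$, parts (i) and (iv) are Lemmas 3.4 and 4.1. Part (ii) is Lemma 3.10 applied to the trees selected in Lemma 3.7. Part (iii) is Lemma 3.11. That lemma is stated for $|g|\le1_G$, but its proof uses this only at the end, to replace $\int|g|^{s'}$ by $|G|$.

\begin{lemma}\label{l.tile}
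For $2<s<\infty$ and bounded, compactly supported $h$,
$$\|C_{s,\P}h\|_s^s\lesssim\size_h(\P)^{s-2}\|h\|_2^2.$$
\end{lemma}

\begin{proof}
Normalize $\|h\|_2=\|g\|_{s'}=1$ and put $\Sigma=\size_h(\P)$. Discard the bitiles with $\<h,\phi_P\>=0$. By repeated use of (ii) and (iii), $\P$ is a disjoint union of collections $\P_n$, $n\in\Z$, of size at most $\min(\Sigma,2^{-n/2})$ and density at most $2^{-n/s'}$. Each $\P_n$ is a disjoint union of trees with $\sum|I_T|\lesssim2^n$. By (iv),
$$|B_\P(h,g)|\lesssim\sum_n2^{n/s}\min(\Sigma,2^{-n/2})\lesssim\Sigma^{1-2/s}.$$
The lemma follows by linearization and duality.
\end{proof}

\section{The estimate outside a level set}\label{s.level}

\begin{proposition}\label{p.level}
Let $\f$ be bounded with compact support, let $\lambda>0$, and let $\Omega=\{\F_r\f>\lambda\}$. Then
$$\int_{\Omega^c}(C_{[r]}\f)^r\lesssim\int_{\Omega^c}|\f|^r+\lambda^r|\Omega|.$$
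\end{proposition}

\begin{proof}
The set $\Omega$ is open, and it is bounded by \eqref{e.PP}. By Lebesgue's differentiation theorem, $|\f|\le\lambda$ a.e.\ on $\Omega^c$. Since $C_{[r]}$ is bounded on $L^r(\R)$ \cite[Theorem 1.2]{OSTTW}, the part $\f1_{\Omega^c}$ gives the first term on the right. Let $\h=\f1_\Omega$. By \eqref{e.PP},
\begin{equation}\label{e.hbound}
[\h]_I\le2\lambda\qquad\text{for every open interval $I$ that meets $\Omega^c$.}
\end{equation}
By Fatou's lemma it suffices to show that $\int_{\Omega^c}(C_{r,\P}\h)^r\lesssim\lambda^r|\Omega|$.

Let $\J$ be the set of maximal dyadic intervals $J$ with $3J\subset\Omega$. They partition $\Omega$, and the interior of $8J$ meets $\Omega^c$. On $2J$ we have $\dist(\cdot,\Omega^c)\sim|J|$, so the intervals $2J$ have bounded overlap. After splitting $\P$ in two, we are in one of the following cases.

\medskip
\noindent\underline{Case 1: $3I_P\subset\Omega$ for all $P\in\P$.} For a dyadic interval $I$ we have
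\begin{equation}\label{e.aI}
a_I(h):=|I|^{-1/2}\Big(\sum_{P:\,I_P=I}|\<h,\phi_P\>|^r\Big)^{1/r}\lesssim\sum_{m\ge1}2^{-m}[h]_{2^mI}.
\end{equation}
Indeed, take a smooth partition of unity $(\theta_m)_{m\ge1}$ with $\theta_m$ supported in $2^mI$ and, for $m\ge2$, vanishing on $2^{m-2}I$. By \eqref{e.packet}, the $k$th Fourier coefficient of $\theta_m\phi_P$ on $2^mI$ is
$$O\big(|I|^{-1/2}2^{-10m}(1+|k-2^m|I|\xi_P|)^{-2}\big).$$
The numbers $|I|\xi_P$ are uniformly separated, so Parseval's identity and Schur's test give \eqref{e.aI}.

If $I\subset J\in\J$, then \eqref{e.restrict} and \eqref{e.hbound}, applied to $2^m\cdot8J$, give $a_I(\h)\lesssim\lambda|J|/|I|$. Also $\tc_I\lesssim(|I|/|J|)\tc_J$ on $\Omega^c$. In the definition of $C_{r,\P}$, each bitile occurs for at most one $j$, and each $j$ selects at most one bitile with $I_P=I$. Therefore, on $\Omega^c$,
$$C_{r,\P}\h\lesssim\sum_{J\in\J}\sum_{I\subset J}a_I(\h)\tc_I^3\lesssim\lambda\sum_{J\in\J}\tc_J^3\sum_{I\subset J}\frac{|I|^2}{|J|^2}\lesssim\lambda\sum_{J\in\J}\tc_J^3.$$
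The last sum has $L^r$ norm $O(|\Omega|^{1/r})$, because its integral against any $g\ge0$ is at most $C\int_\Omega\M g$.

\medskip
\noindent\underline{Case 2: $3I_P$ meets $\Omega^c$ for all $P\in\P$.} Let $\eta_J$ be a standard bump function that equals $1$ on $J$ and is supported in $2J$. For a finitely supported array $c=(c_{J,k})$ on $\J\times\Z$, put
$$h_c:=\sum_Jh_J,\qquad h_J(x):=\eta_J(x)\sum_kc_{J,k}\,e\Big(\frac{kx}{2|J|}\Big).$$
Let $\mu$ give mass $|J|$ to the point $(J,k)$. Then $\|h_c\|_2\lesssim\|c\|_{L^2(\mu)}$. We claim that
\begin{equation}\label{e.sizeclaim}
\size_{h_c}(\P)\lesssim\|c\|_\infty.
\end{equation}

Assume this for the moment. By Lemma~\ref{l.tile}, $\|C_{s,\P}h_c\|_s^s\lesssim\mu(A)$ whenever $|c|\le1_A$ and $2<s<\infty$. Fix measurable functions $N_j(x)$. The linear operator that sends $c$ to the function
$$(x,j)\mapsto\sum_{P\in\P}\<h_c,\phi_P\>\phi_P(x)1_{\{N_{j-1}(x)\notin\omega_P,\,N_j(x)\in\omega_{P_2}\}}$$
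on $\R\times\mathbb N$ is thus of restricted type $(s,s)$ for every $2<s<\infty$. By Marcinkiewicz interpolation it is of strong type $(r,r)$, uniformly in the $N_j$. Hence
$$\|C_{r,\P}h_c\|_r^r\lesssim\sum_{J,k}|J||c_{J,k}|^r.$$
As $\P$ is finite, this extends to all $c\in L^2(\mu)$. For a component $f$ of $\f$, let $c_{J,k}$ be the Fourier coefficients of $f1_J$ on $2J$. Then $h_c=f1_\Omega$ and $\sum_k|c_{J,k}|^r\lesssim[f]_{8J}^r$. Summing over the components, we get
$$\|C_{r,\P}\h\|_r^r\lesssim\sum_J|J|[\f]_{8J}^r\le\lambda^r|\Omega|.$$

\noindent\underline{Proof of \eqref{e.sizeclaim}:} Let $\|c\|_\infty\le1$. Integrating by parts twice and summing in $k$, we find for $\varphi\in C^2$ and $\xi\in\R$ that
\begin{equation}\label{e.test}
\Big|\int h_J(x)\varphi(x)e(-\xi x)\,dx\Big|\lesssim\sum_{i=0}^2|J|^{1+i}\|\varphi^{(i)}\|_{L^\infty(2J)}.
\end{equation}
Let $T\subset\P$ be a $2$-overlapping tree, and put
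$$u(x):=e(\xi_Tx)\sum_J\frac{1_J(x)}{|J|}\int h_J(y)e(-\xi_Ty)\,dy.$$
Then $\|u\|_\infty\lesssim1$, so $\sum_{P\in T}|\<u,\phi_P\>|^2\lesssim|I_T|$ by Proposition~\ref{p.known}(i).

For $P\in T$ and $I=I_P$, write $\overline{\phi_P}=|I|^{-1/2}e(-\xi_T\,\cdot)\varphi_P$. Since $|\xi_T-\xi_P|\lesssim1/|I|$, we have $|\varphi_P^{(i)}|\lesssim|I|^{-i}\tc_I^{10}$ for $i\le2$. Moreover,
$$\<h_c-u,\phi_P\>=|I|^{-1/2}\sum_J\int h_J(x)e(-\xi_Tx)\big(\varphi_P(x)-\<\varphi_P\>_J\big)\,dx.$$
Put $\rho=|J|/|I|$. As $3I$ meets $\Omega^c$, we have $\rho\lesssim1/\tc_I$ on $2J$. In particular $\tc_I$ is comparable to a constant there. By \eqref{e.test}, the integral with index $J$ is at most $C(\rho+\rho^2)\int_J\tc_I^{10}$. It follows that $|\<h_c-u,\phi_P\>|\lesssim|I|^{-1/2}\kappa_I$, where
$$\kappa_I:=\sum_J\min\Big(\frac{|J|}{|I|},\frac{|I|}{|J|}\Big)\int_J\tc_I^6\lesssim|I|.$$
The sum of $\tc_I^6$ over the dyadic $I\subset I_T$ of one length is $O(\tc_{I_T}^2)$. Therefore
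$$\sum_{P\in T}|\<h_c-u,\phi_P\>|^2\lesssim\sum_{I\subset I_T}\kappa_I\lesssim\sum_J\int_J\tc_{I_T}^2\lesssim|I_T|,$$
and \eqref{e.sizeclaim} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.line}]
For an interval $I$ let $\lambda_I=\<(\F_r\f)^{1/2}\>_I^2$. Note that $[\f]_{I'}\le\lambda_I$ whenever $I'\supset I$. We first show that, for a large constant $K$,
\begin{equation}\label{e.BI}
B_I:=\{x\in I:\ C_{[r]}(\f1_{3I})(x)>K\lambda_I\}\quad\text{satisfies}\quad|B_I|\le|I|/32.
\end{equation}
We may assume $\lambda_I>0$. By \eqref{e.PP} and \eqref{e.BV} there is $C_0$ such that $\F_r(\f1_{3I})$ is at most $C_0\F_r\f$ everywhere, and at most $C_0[\f]_{3I}$ outside $5I$. So the set $\Omega=\{\F_r(\f1_{3I})>64^2C_0\lambda_I\}$ lies in $5I$, and $|\Omega\cap I|\le|I|/64$. Proposition~\ref{p.level} gives $\int_{\Omega^c}C_{[r]}(\f1_{3I})^r\lesssim\lambda_I^r|I|$, and \eqref{e.BI} follows.

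Given an interval $Q$, select the maximal dyadic subintervals $I$ of $Q$ for which
$$|B_Q\cap I|>|I|/8\qquad\text{or}\qquad\lambda_I>16\lambda_Q.$$
Their total length is at most $|Q|/2$, and they cover almost all of $B_Q$. By maximality, $|B_Q\cap I|\le|I|/4$ and $\lambda_I\le64\lambda_Q$. Hence there is a point $x'\in I\setminus(B_Q\cup B_I)$, and $\h=\f1_{3Q\setminus3I}$ satisfies $C_{[r]}\h(x')\lesssim\lambda_Q$. By \eqref{e.tail2} and \eqref{e.restrict}, $C_{[r]}\h\lesssim\lambda_Q$ on all of $I$. Thus
$$1_QC_{[r]}(\f1_{3Q})\le C\lambda_Q1_Q+\sum_{I\text{ selected}}1_IC_{[r]}(\f1_{3I})\qquad\text{a.e.}$$
Iterating from $Q_0$, we obtain a sparse collection $\Sp$ such that $C_{[r]}(\f1_{3Q_0})\lesssim\sum_{Q\in\Sp}\lambda_Q1_Q$ a.e.\ on $Q_0$. With $\Phi=1_{Q_0}(\F_r\f\cdot\M g)^{1/2}$ we have
$$\sum_{Q\in\Sp}|Q|\lambda_Q\<g\>_Q\le\sum_{Q\in\Sp}|Q|\<\Phi\>_Q^2\le2\|\M\Phi\|_2^2\lesssim\|\Phi\|_2^2,$$
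which proves the theorem.
\end{proof}

\section{Commutators and self-improvement}\label{s.open}

The goal of this section is the following quantitative statement.

\begin{proposition}\label{p.open}
Let $1<p\le r$, and suppose that $V_r$ has norm at most $A$ on $L^p(w)$. Then \eqref{e.W} holds, with $C$ and $\epsilon>0$ depending only on $p$, $r$ and $A$.
\end{proposition}

We assume these hypotheses throughout the section, and implicit constants depend only on $p,r,A$. Since $\M f\le\F_r|f|\lesssim V_r|f|$, we have $[w]_{A_p}\lesssim1$. Write $\|\cdot\|$ for the norm of $L^p(w)$, and $\|\cdot\|_*$ for the dual norm, that of $L^{p'}(w^{1-p'})$. Let $\Pi$ be a finite family of disjoint intervals. Minkowski's inequality, which uses $p\le r$, and duality give
\begin{equation}\label{e.blocks}
\Big(\sum_{\omega\in\Pi}\|S_\omega f\|^r\Big)^{1/r}\le A\|f\|,\qquad\Big\|\sum_{\omega\in\Pi}h_\omega\Big\|_*\le A\Big(\sum_{\omega\in\Pi}\|h_\omega\|_*^{r'}\Big)^{1/r'}
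\end{equation}
whenever each $h_\omega$ has spectrum in $\omega$.

\subsection{The commutator estimate}
Let $\Sp$ be a finite sparse collection of intervals, all contained in one interval of length $1$, and let
\begin{equation}\label{e.b}
b:=\sum_{I\in\Sp}\Psi_I=\sum_{I\in\Sp+\Z}\psi_I.
\end{equation}
Then $\|b\|_{BMO}\lesssim1$. Indeed, $\Sp+\Z$ is sparse. Given an interval $J$, the terms with $|I|\le|J|$ have total integral at most $C\sum_I\int_{E_I}\tc_J^2\lesssim|J|$ over $J$, and the sum of the other terms has derivative $O(1/|J|)$.

By the John--Nirenberg and reverse H\"older inequalities, there is $\epsilon_0\sim1$ such that $[e^{-p\epsilon b}w]_{A_p}\lesssim1$ for $|\epsilon|\le\epsilon_0$. Hence, by \cite{HMW},
\begin{equation}\label{e.conj}
\|e^{-zb}S_\omega(e^{zb}f)\|\lesssim\|f\|,\qquad|\operatorname{Re}z|\le\epsilon_0.
\end{equation}
By Cauchy's formula, as in \cite{CRW}, each commutator $[b,S_\omega]=bS_\omega-S_\omega b$ has norm $O(1)$ on $L^p(w)$, and so also on the dual space.

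\begin{lemma}\label{l.comm}
If $K\ge1$ is an integer and $\#\Pi\le2^K$, then
$$\Big(\sum_{\omega\in\Pi}\|[b,S_\omega]f\|^r\Big)^{1/r}\lesssim K^{1/r'}\|f\|.$$
\end{lemma}

\begin{proof}
By duality it suffices to show, for trigonometric polynomials $g_\omega$, that
\begin{equation}\label{e.commdual}
\Big\|\sum_\omega[b,S_\omega]g_\omega\Big\|_*\lesssim K^{1/r'}\Big(\sum_\omega\|g_\omega\|_*^{r'}\Big)^{1/r'}.
\end{equation}
Let $F_\omega=S_\omega g_\omega$, so that $\|F_\omega\|_*\lesssim\|g_\omega\|_*$. Put
$$\omega(I):=\{\xi\in\omega:\ \dist(\xi,\omega^c)\le1/|I|\},\qquad Z_\omega:=\sum_{I\in\Sp}\Psi_IS_{\omega(I)}F_\omega.$$
We claim that
\begin{equation}\label{e.Z}
\Big\|\sum_\omega Z_\omega\Big\|_*\lesssim K^{1/r'}\Big(\sum_\omega\|F_\omega\|_*^{r'}\Big)^{1/r'}.
\end{equation}
Multiplication by $\Psi_I$ moves frequencies by less than $1/|I|$. So $bF_\omega-Z_\omega$ has spectrum in $\omega$, and the same is true of
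$$h_\omega:=[b,S_\omega]g_\omega-Z_\omega=(bF_\omega-Z_\omega)-S_\omega(bg_\omega).$$
By \eqref{e.Z} for a single interval, $\|h_\omega\|_*\lesssim\|g_\omega\|_*$. Thus \eqref{e.commdual} follows from \eqref{e.blocks} and \eqref{e.Z}.

\medskip
\noindent\underline{Proof of \eqref{e.Z}:} Number the intervals of $\Pi$ from left to right. For each dyadic block $\nu\subset\{1,\dots,2^K\}$, including singletons, let $F_\nu$ be the sum of the $F_\omega$ with index in $\nu$. Define
$$G:=\Big(\sum_\nu(V_\infty F_\nu)^{r'}\Big)^{1/r'},\qquad V_\infty F:=\sup_{\omega'}|S_{\omega'}F|,$$
where $\omega'$ runs over all intervals. Each index lies in $K+1$ blocks. Using $p'\ge r'$, the Hunt--Young theorem \cite{HY} and \eqref{e.blocks}, we get
\begin{equation}\label{e.G}
\|G\|_*^{r'}\le\sum_\nu\|V_\infty F_\nu\|_*^{r'}\lesssim\sum_\nu\|F_\nu\|_*^{r'}\lesssim K\sum_\omega\|F_\omega\|_*^{r'}.
\end{equation}

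Fix $I\in\Sp$. Let $\Phi_I=\sum_\omega S_{\omega(I)}F_\omega$ and $\Delta_k=[k/|I|,(k+1)/|I|)$. We show that, pointwise,
\begin{equation}\label{e.PhiG}
\Big(\sum_k|S_{\Delta_k}\Phi_I|^{r'}\Big)^{1/r'}\lesssim G.
\end{equation}
For each $k$, at most two intervals $\omega\in\Pi$ meet $\Delta_k$ without lying in it. Each of them contributes at most $2V_\infty F_\omega$, and each $\omega(I)$ meets at most four of the $\Delta_k$. These terms therefore obey \eqref{e.PhiG}.

The intervals $\omega\subset\Delta_k$ satisfy $\omega(I)=\omega$. Their indices form a run of consecutive integers, and the runs for different $k$ are disjoint. A run with cardinality in $(2^{j-1},2^j]$ meets at most two blocks $\nu$ of cardinality $2^j$, and its contribution is at most the sum of the corresponding $V_\infty F_\nu$. Each block is used for at most three runs. This proves \eqref{e.PhiG}.

Now let $f$ be bounded and periodic. The function $S_{3\Delta_k}f$ is reproduced by convolution on $\R$ with a kernel bounded by $C|I|^{-1}(1+|y|/|I|)^{-2}$. The intervals $3\Delta_k$ split into three disjoint families. So Minkowski's inequality gives
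$$\Big(\sum_k|S_{3\Delta_k}f(x)|^r\Big)^{1/r}\lesssim\frac1{|I|}\int_\R\frac{V_rf(y)\,dy}{(1+|x-y|/|I|)^2}\lesssim\tc_I(x)^{-2}\inf_I\M(V_rf).$$
Since $\Psi_IS_{\Delta_k}\Phi_I$ has spectrum in $3\Delta_k$, this and \eqref{e.PhiG} yield
\begin{align*}
\Big|\int_0^1\overline f\,\Psi_I\Phi_I\Big|&=\Big|\sum_k\int_\R\overline{S_{3\Delta_k}f}\ \psi_I\,S_{\Delta_k}\Phi_I\Big|\\
&\lesssim\inf_I\M(V_rf)\int_\R\psi_I\tc_I^{-2}G\lesssim|I|\inf_I\M(V_rf)\inf_I\M G.
\end{align*}
We have $\sum_\omega Z_\omega=\sum_I\Psi_I\Phi_I$. Summing over the sparse collection $\Sp$, we obtain
$$\Big|\int_0^1\overline f\sum_\omega Z_\omega\Big|\lesssim\int_0^1\M(V_rf)\,\M G\lesssim\|f\|\,\|G\|_*.$$
Together with \eqref{e.G}, this proves \eqref{e.Z}.
\end{proof}

\subsection{Perturbation of the weight}

\begin{lemma}\label{l.perturb}
For every $\theta>0$ there is $\epsilon\in(0,\epsilon_0]$, depending only on $\theta,p,r,A$, with the following property. For every $b$ as in \eqref{e.b} and every $\Pi$, the weight $v=e^{-p\epsilon b}w$ satisfies
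\begin{equation}\label{e.perturb}
\Big(\sum_{\omega\in\Pi}\|S_\omega f\|_{L^p(v)}^r\Big)^{1/r}\le(A+1)(\#\Pi)^{\theta\epsilon}\|f\|_{L^p(v)}.
\end{equation}
\end{lemma}

\begin{proof}
First let $\#\Pi\le2^K$, and consider the operators
$$T_z:L^p(w)\to\ell^r(\Pi;L^p(w)),\qquad T_zf=\big(e^{-zb}S_\omega(e^{zb}f)\big)_{\omega\in\Pi}.$$
The function $(T_z-T_0)/z$ is entire and is bounded on the strip $0\le\operatorname{Re}z\le\epsilon_0$. On the line $\operatorname{Re}z=\epsilon_0$ its norm is $O(2^K)$, by \eqref{e.conj}. On the line $\operatorname{Re}z=0$ its norm is $O(K^{1/r'})$, by Lemma~\ref{l.comm}. Indeed, the derivative of $T_z$ has components $-e^{-zb}[b,S_\omega]e^{zb}$, and $|e^{zb}|=1$ on that line.

Put $L=\theta^{-1}\log_2(A+1)$ and $\epsilon=L/K$, where $K\ge L/\epsilon_0$. The three lines theorem and \eqref{e.blocks} give
$$\|T_\epsilon\|\le A+C\epsilon K^{1/r'}2^{K\epsilon/\epsilon_0}=A+CL2^{L/\epsilon_0}K^{-1/r}.$$
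Fix $K$ so large that this is at most $A+1$. Then the left side of \eqref{e.perturb} is at most $(A+1)\|f\|_{L^p(v)}$ whenever $\#\Pi\le2^K$.

A family of at most $2^{Kn}$ intervals splits into at most $2^K$ groups of at most $2^{K(n-1)}$ consecutive intervals. The convex hulls $\omega'$ of the groups are disjoint, and $S_\omega=S_\omega S_{\omega'}$ for $\omega\subset\omega'$. By induction, the constant for such a family is at most $(A+1)^n$. We may take $n\le1+K^{-1}\log_2\#\Pi$. Since $K^{-1}\log_2(A+1)=\theta\epsilon$, this gives \eqref{e.perturb}.
\end{proof}

\subsection{Testing on an interval}
Every interval $I$ with $|I|\le1$ lies in an interval of length $1/m\le2|I|$ with $m\in\mathbb N$. By \eqref{e.restrict}, it suffices to verify \eqref{e.W} when $|I|=1/m$.

Let $g$ be bounded and supported in such an interval $I$, and let $c_k$ be its Fourier coefficients on $I$. Let $f$ be the periodic function that equals $g/\Psi_I$ on $I$ and vanishes outside $I+\Z$, so that $|f|\le|g|$ on $I$. The intervals $\omega_k=(km-\frac m2,km+\frac m2)$ are disjoint, and
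$$c_k=m\int_0^1f\,\Psi_I\,e(-kmx)\,dx=m\int_0^1S_{\omega_k}f\cdot\Psi_I\,e(-kmx)\,dx.$$
Hence $|c_k|\lesssim\inf_I\M(S_{\omega_k}f)$. For any $v\in A_p$ it follows that
\begin{equation}\label{e.testing}
|c_k|\,v(I)^{1/p}\le C\|S_{\omega_k}f\|_{L^p(v)},
\end{equation}
where $C$ depends only on $p$ and an upper bound for $[v]_{A_p}$.

\begin{proof}[Proof of Proposition~\ref{p.open}]
Let $|I|=1/m$ and $|g|\le1_E$ with $E\subset I$. Put
$$\delta=|E|/|I|,\qquad\beta=\big(w(E)/w(I)\big)^{1/p}.$$
The $A_p$ condition gives $\delta\lesssim\beta$. As $[g]_I\le1$, we may assume $0<\delta\le1/2$. Let $n\ge0$ be the largest integer with $4^n\delta\le1/2$.

For $1\le j\le n$, take the maximal dyadic subintervals of $I$ in which $E$ has density greater than $4^j\delta$. Their density is at most $2\cdot4^j\delta$, so the intervals of step $j+1$ fill at most half of each interval of step $j$. The resulting collection is sparse, and almost every point of $E$ lies in $n$ of its members.

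Let $\Sp$ be a finite subcollection, and replace $g$ by its restriction to the set of points that lie in $n$ members of $\Sp$. These restrictions converge to $g$ in $L^2$ as $\Sp$ increases, so it suffices to bound them uniformly. The function $b$ in \eqref{e.b} now satisfies $b\ge n$ wherever $g\ne0$. Also $\int_0^1b\lesssim|I|$, so $b\lesssim1$ on at least half of $I$.

Let $B=2/(\frac12-\frac1r)$ and $\theta=1/(4B)$, and take $\epsilon$ and $v$ from Lemma~\ref{l.perturb}. Then $v(I)\gtrsim w(I)$, since $w\in A_p$. The function $f$ associated with $g$ above satisfies
$$\|f\|_{L^p(v)}\le e^{-\epsilon n}w(E)^{1/p}\lesssim\delta^{\epsilon/2}w(E)^{1/p}.$$
Let $\Lambda$ index the $N=\lceil\delta^{-B}\rceil$ largest of the numbers $|c_k|$. By \eqref{e.testing} and \eqref{e.perturb},
$$\Big(\sum_{k\in\Lambda}|c_k|^r\Big)^{1/r}\lesssim N^{\theta\epsilon}\delta^{\epsilon/2}\beta\lesssim\delta^{\epsilon/4}\beta.$$
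Since $\sum_k|c_k|^2\le1$, the other coefficients have $\ell^r$ norm at most $N^{\frac1r-\frac12}\le\delta^2$. Thus $[g]_I\lesssim\beta^{1+\epsilon/4}+\beta^2$, which gives \eqref{e.W}.
\end{proof}

\section{The main argument and proof of Theorem~\ref{t.main}}\label{s.main}

We work with $V_r$ in place of $S_{[r]}$, as explained in Section~\ref{s.transference}.

\medskip
\noindent\underline{(a)$\Leftrightarrow$(b).} The pointwise bound in \eqref{e.compare} shows that (a) implies (b). If (b) holds, then $\M f\le\F_r|f|$ gives $w\in A_p$, and Theorem~\ref{t.compare} gives (a).

\medskip
\noindent\underline{(c)$\Rightarrow$(e) and (c)$\Rightarrow$(d).} For fixed $w$, condition \eqref{e.W} is open in $(p,r)$. Indeed, $[g]_{2,I}\le1$, so for $2<s<r$ H\"older's inequality gives $[g]_{s,I}\le[g]_{r,I}^\vartheta$ with $\vartheta\to1$ as $s\to r$.

Choose $1<p_1<p$ and $2<s<r$ with $w\in W_{p_1,s}$. Let $|I|\le1$ and $\int_I|f|^{p_1}w=w(I)$. We apply \eqref{e.W} on the sets $\{2^j<|f|\le2^{j+1}\}\cap I$, $j\ge0$, and get
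$$[f]_{s,I}\lesssim1+\sum_{j\ge0}2^j(2^{-jp_1})^{\frac1{p_1}+\epsilon}\lesssim1.$$
By homogeneity, the map $U$ that sends $\varphi$ to the Fourier coefficients of $|\f|\varphi$ on $I$ satisfies
$$\|U\|_{L^\infty(I)\to\ell^s}\lesssim\Big(\frac1{w(I)}\int_I|\f|^{p_1}w\Big)^{1/p_1}.$$
For $2<s<r$, every bounded operator $U:L^\infty\to\ell^s$ is $r$-summing \cite[Theorem 11.14]{DJT}:
$$\Big(\sum_n\|U\varphi_n\|_{\ell^s}^r\Big)^{1/r}\le C_{r,s}\|U\|\,\Big\|\Big(\sum_n|\varphi_n|^r\Big)^{1/r}\Big\|_\infty.$$
Taking $\varphi_n=f_n/|\f|$, we obtain
$$[\f]_{r,I}\lesssim\Big(\frac1{w(I)}\int_I|\f|^{p_1}w\Big)^{1/p_1},\qquad|I|\le1.$$
An interval with $|I|>1$ lies in an interval $I'$ of integer length at most $2|I|$. Then $[\f]_I\lesssim[\f]_{I'}$, and by periodicity $[\f]_{I'}$ equals the Fourier average over any unit interval. So $\F_r\f$ is dominated by the $w$-weighted $L^{p_1}$ maximal function of $|\f|$, which is bounded on $L^p(w)$. Since $W_{p,r}\subset A_p$, Theorem~\ref{t.compare} gives (e), and in particular (a). Applying this at nearby exponents gives (d).

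\medskip
\noindent\underline{(d)$\Rightarrow$(c).} By \eqref{e.compare}, $\F_r$ is bounded on $L^{\tilde p}(w)$ for some $\tilde p<p$. Applied to the periodic extension of $g$, this gives $[g]_Iw(I)^{1/\tilde p}\lesssim w(E)^{1/\tilde p}$.

\medskip
\noindent\underline{(a)$\Rightarrow$(c) and (e)$\Rightarrow$(c) for $p\le r$.} Both follow from Proposition~\ref{p.open}.

\medskip
\noindent\underline{(e)$\Rightarrow$(c) for $p>r$.} Let $\gamma=(p/r)'$. We use the following theorem of Rubio de Francia \cite[Chapter VI, Section 5]{GR}. If a sublinear operator satisfies the $\ell^r$-valued inequality on $L^p(w)$ with constant $C$, then for each $0\le u\in L^\gamma(w)$ there is $\tilde u\ge u$ with $\|\tilde u\|_{L^\gamma(w)}\le2\|u\|_{L^\gamma(w)}$ such that the operator has norm at most $4C$ on $L^r(\tilde uw)$.

Given $I$, take $u=1_{I+\Z}+\tau$, with $\tau>0$ so small that $\|u\|_{L^\gamma(w)}\le2w(I)^{1/\gamma}$. Then $\tilde w=\tilde uw$ is a weight and $\tilde w(I)\ge w(I)$. By H\"older's inequality, $\tilde w(E)\le4w(E)^{r/p}w(I)^{1-r/p}$. We apply Proposition~\ref{p.open} on $L^r(\tilde w)$, where its constants do not depend on $I$, and get
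$$[g]_I\lesssim\Big(\frac{\tilde w(E)}{\tilde w(I)}\Big)^{\frac1r+\epsilon}\lesssim\Big(\frac{w(E)}{w(I)}\Big)^{\frac1p+\frac{\epsilon r}p}.$$

\medskip
\noindent\underline{(a)$\Rightarrow$(e) for $r=2m$.} Here we use the majorant property of Hardy and Littlewood. Identify $I$ with $\R/|I|\Z$. By Parseval's identity,
\begin{equation}\label{e.even}
[f]_I^r=\int f(x_1)\cdots f(x_m)\overline{f(x_{m+1})\cdots f(x_{2m})}\,d\nu,
\end{equation}
where $\nu$ is the Haar probability measure on the subgroup $x_1+\dots+x_m=x_{m+1}+\dots+x_{2m}$. H\"older's inequality gives $\sum_n\prod_i|f_n(x_i)|\le\prod_i|\f(x_i)|$, so $\F_r\f\le\F_r(|\f|)$. Now (a) implies (b) and $w\in A_p$, and Theorem~\ref{t.compare} gives (e). This completes the proof of Theorem~\ref{t.main}. \qed

\begin{proof}[Proof of Corollary~\ref{c.main}]
(i) By \eqref{e.even}, the left side of \eqref{e.W} is largest for $g=1_E$. By \eqref{e.PP} and Plancherel's theorem, $[1_E]_{2m,I}^{2m}\sim|I|^{1-2m}\mathcal E_m(E)$. So the stated condition is (c).

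(ii) If $S_{[r]}$ is bounded, then by (d) so is $S_{[s]}$ for some $s\in(p,r)$, and Minkowski's inequality gives \eqref{e.normvar}. Conversely, assume \eqref{e.normvar}. We may increase $s$ so that $2<s<r$. The $S_n$ are uniformly bounded, so $w\in A_p$ by \cite{HMW}. By modulation and density, $(\sum_{\omega\in\Pi}\|S_\omega f\|_{L^p(w)}^s)^{1/s}\le C\|f\|_{L^p(w)}$ for every $\Pi$. Then \eqref{e.testing} with $v=w$ gives \eqref{e.W} with exponent $s$ and $\epsilon=0$. By \eqref{e.gain}, $w\in W_{p,r}$.
\end{proof}

\section{Proof of Proposition~\ref{p.example}}\label{s.example}

The weight is built from Riesz products of Rudin--Shapiro polynomials. The verification follows Tomas's proof of the restriction theorem \cite{Tom}.

Let $N_0=1$ and $N_j=2^{8^j}$ for $j\ge1$. Let $P_j$ be the Rudin--Shapiro polynomial with coefficients $\pm1$ at the frequencies $0,\dots,N_j-1$, so that $|P_j|\le\sqrt{2N_j}$. Let $u_j$ be a translate of $\operatorname{Re}(e(N_jx)P_j(x))/(4\sqrt{N_j})$. Then $u_j$ has spectrum in $N_j\le|k|<2N_j$, and
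$$|u_j|\le\tfrac12,\qquad\int_0^1u_j^2=\tfrac1{32},\qquad|\widehat{u_j}|\le N_j^{-1/2}.$$
The products $\mu_n=\prod_{1\le j\le n}(1+u_j)$ are positive and have mean $1$.

Put $s=(p-1)/(q-1)>1$. By Taylor's formula, $\int_0^1(1+u_j)^s\ge1+c_s$ with $c_s>0$. By averaging, we can choose the translates successively so that $\int_0^1\mu_n^s\ge(1+c_s)^n$. Fix $0<\tau<1$ with $\tau^s(1+c_s)>1$, and set
$$\sigma:=\sum_{n\ge0}\tau^n\mu_n,\qquad w:=\sigma^{1-p}.$$
Then $\sigma\ge1$ is integrable and $w^{-1/(q-1)}=\sigma^s$ is not. So $w$ is a weight outside $A_q$.

Let $\max(2,p')<r<\infty$ and $|I|\le1$. We claim that every finite sum $F(x)=\sum_la_le(lx/|I|)$ satisfies
\begin{equation}\label{e.ext}
\<|F|^{p'}\sigma\>_I\lesssim\|a\|_{\ell^{r'}}^{p'}\inf_I\sigma.
\end{equation}
With $F=1$ this gives $\sigma\in A_1$, so $w\in A_p$. Since $(\inf_I\sigma)^{1/p'}\le\<w\>_I^{-1/p}$, H\"older's inequality and duality turn \eqref{e.ext} into \eqref{e.W} with $\epsilon=0$. Then $R(p,w)=\max(2,p')$ by \eqref{e.gain} and Theorem~\ref{t.range}.

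\medskip
\noindent\underline{Proof of \eqref{e.ext}:} Choose $k\ge0$ with $N_{k+1}^{-1}<|I|\le N_k^{-1}$. For $n\le k$, Bernstein's inequality gives $|(\log\mu_n)'|\lesssim N_k$, so $\mu_n\sim\inf_I\mu_n$ on $I$. For $n\ge k+1$ we have $\mu_n\le2\mu_k\nu_n$, where $\nu_n=\prod_{k+1<j\le n}(1+u_j)$ and $\nu_{k+1}=1$. It therefore suffices to prove, uniformly in $n\ge k+1$, that
\begin{equation}\label{e.nu}
\<|F|^{p'}\nu_n\>_I\lesssim\|a\|_{\ell^{r'}}^{p'}.
\end{equation}

For $n\ge k+2$, consider the Hermitian form in $a$ given by
$$\frac1{|I|}\int_\R|F|^2(\nu_n-\nu_{n-1})\psi_I.$$
Its norm on $\ell^2$ is $O(2^n)$. The polynomial $\nu_{n-1}$ has $O(N_{n-1})$ nonzero coefficients, each of modulus at most $1$. So the coefficients of $\nu_n-\nu_{n-1}=u_n\nu_{n-1}$ are $O(N_{n-1}N_n^{-1/2})$. Since $|I|^{-1}\le N_{n-1}$, the norm of the form on $\ell^1$ is at most $CN_{n-1}^2N_n^{-1/2}=CN_n^{-1/4}$.

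By interpolation, its norm on $\ell^t$, $1\le t<2$, is $O(2^nN_n^{-c})$ with $c=c(t)>0$. Summing in $n$, we get
$$\<|F|^2\nu_n\>_I\le C_t\|a\|_{\ell^t}^2,\qquad1\le t<2.$$
If $p'\le2$, then \eqref{e.nu} follows by H\"older's inequality. If $p'>2$, take $t'=2r/p'>2$ and interpolate with $\|F\|_\infty\le\|a\|_{\ell^1}$. This proves \eqref{e.nu} and the proposition. \qed

\end{document}
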